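\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,textwidth=5.75in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pH}{{}^p\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perv}{Perv}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

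\title{The $\ell$-adic singular support by reduction modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Barrett's theorem on the existence and properties of the singular support of an $\ell$-adic sheaf on a smooth variety over an arbitrary field. We deduce it from the statement of Beilinson's theorem for torsion sheaves by examining a single Milnor fiber.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Beilinson \cite{Bei} attached to every constructible torsion sheaf on a smooth variety a closed conical subset of the cotangent bundle, its singular support, which controls the local acyclicity of maps relative to the sheaf. With integral $\ell$-adic coefficients one can simply reduce modulo $\ell$. With rational coefficients one must first choose an integral model, and the result depends on the choice. Umezaki, Yang and Zhao \cite{UYZ} overcame this for Saito's characteristic cycle \cite{Saito}, and defined along the way what they call a fake singular support. The genuine one, characterized by local acyclicity, was constructed by Barrett \cite{Bar}.

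Barrett's proof has two parts. He first develops the formalism of universal local acyclicity for $\ell$-adic sheaves, starting from the dualizability criterion of Lu--Zheng \cite{LZ} and Hansen--Scholze \cite{HS}. He then goes back through Beilinson's argument, with its Radon transforms, Veronese embeddings and pencils, and adapts it to rational coefficients. We know of no other proof; later work such as \cite{Rai} and \cite{SXY} quotes this one.

In this note we show that both parts can be omitted. We work directly with the definition of local acyclicity, and we use Beilinson's results only as statements about torsion sheaves. The method, and what it owes to Barrett and Beilinson, is described in \S\ref{sec:method}.

\subsection{}\label{sec:notation}
Throughout, $k$ is a field, $\ell$ is a prime invertible in $k$, and varieties are schemes of finite type over $k$. The letter $L$ denotes an algebraic extension of $\QQ_\ell$, and $E$ always denotes a \emph{finite} extension of $\QQ_\ell$, contained in $L$ when both appear. The coefficient ring $\Lambda$ is either $L$ (the rational case) or its ring of integers $\cO_L$ (the integral case).

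For a scheme $W$ we write $D(W,\Lambda)$ for the stable $\infty$-category of constructible complexes of $\Lambda$-modules on the pro-\'etale site of $W$ \cite{BS,HRS}, and we call its objects sheaves. A \emph{torsion sheaf} is a bounded constructible complex of \'etale $\ZZ/\ell$-modules. Functors and limits are derived, and we often omit pullbacks from the notation. We write $-/\ell^n$ for $-\otimes_{\ZZ_\ell}\ZZ/\ell^n$, the cone of multiplication by $\ell^n$.

An \emph{integral model} of $\cF\in D(W,L)$ is an $\cF_0\in D(W,\cO_L)$ with $\cF_0[\ell^{-1}]\simeq\cF$. An integral perverse sheaf is \emph{torsion-free} if multiplication by $\ell$ on it is a monomorphism of perverse sheaves.

\subsection{}\label{sec:def_ula}
Let $f:U\to S$ be a map of varieties. A \emph{Milnor datum} $m$ for $f$ consists of a morphism of schemes $S'\to S$, a geometric point $x$ of $U':=U\times_SS'$, and a geometric point $t$ of the strict localization $S'_{f(x)}$. If $\cF$ is a sheaf or a torsion sheaf on $U$, put
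\[
M_m(\cF):=\Cone\bigl(\Gamma(U'_x,\cF)\to\Gamma(U'_x\times_{S'_{f(x)}}t,\cF)\bigr),
\]
where $U'_x$ is the strict localization. This is an exact functor of $\cF$ with values in complexes of modules.

\begin{definition*}
The map $f$ is \emph{universally locally acyclic} relative to $\cF$ if $M_m(\cF)=0$ for all $m$. It is \emph{locally acyclic} relative to $\cF$ if this holds for all $m$ with $S'=S$.
\end{definition*}

This is the classical definition for torsion sheaves, and the one adopted in \cite[\S1.2]{Bar} for $\ell$-adic sheaves.

\subsection{}\label{sec:test_pairs}
The following notions are due to Beilinson. Let $X$ be a smooth variety and $C\subset T^*X$ a closed conical subset. A \emph{test pair} $(h,f)$ is a diagram of varieties $X\xleftarrow{h}U\xrightarrow{f}Y$. It is \emph{$C$-transversal} if $U$ and $Y$ are smooth and, at each geometric point $u$ of $U$, the map $dh_u$ kills no nonzero element of $C_{h(u)}$ and the map $df_u$ sends no nonzero covector into $dh_u(C_{h(u)})$. Such a pair is also transversal to every smaller closed conical subset. For a smooth map $g:Y\to X$, the image of $C\times_XY$ in $T^*Y$ is denoted $g^\circ C$.

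We call a test pair \emph{weak} if $Y=\A^1$ and $h$ is an open immersion or, when $k$ is finite, a composite $V\otimes_kk'\to V\subset X$ with $V$ open and $k'/k$ finite. In both cases $h$ is \'etale.

\subsection{}\label{sec:def_ss}
A test pair is \emph{$\cF$-acyclic} if $f$ is universally locally acyclic relative to $h^*\cF$. The sheaf $\cF$ is \emph{micro-supported} on $C$ if all $C$-transversal test pairs are $\cF$-acyclic, and \emph{weakly micro-supported} on $C$ if all the weak ones are. The \emph{singular support} $SS(\cF)$ is the least $C$ with the first property, and $SS^w(\cF)$ is the least $C$ with the second, provided these exist.

\subsection{}\label{sec:main}
Here is the result to be proved. Its parts are numbered as in \cite[\S1.5]{Bar}.

\begin{theorem*}[Barrett]
Let $X$ be a smooth variety and $\cF\in D(X,\Lambda)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The singular support $SS(\cF)$ exists.
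\item For $\Lambda=\cO_E$, it coincides with $SS(\cF/\ell)$.
\item For $\Lambda=\cO_L$, it coincides with $SS(\cF')$ whenever $\cF'\in D(X,\cO_E)$ satisfies $\cF'\otimes_{\cO_E}\cO_L\simeq\cF$.
\item For $\Lambda=L$, it is contained in $SS(\cF_0)$ for every integral model $\cF_0$ of $\cF$.
\item Equality holds in \textup{(iv)} for some integral model. When $\cF$ is perverse, it holds for every integral model that is a torsion-free perverse sheaf.
\item When $X$ is connected and $\cF$ is nonzero, $SS(\cF)$ is nonempty and all its irreducible components have dimension $\dim X$.
\item The set $SS^w(\cF)$ exists and equals $SS(\cF)$.
\item The set $SS(\cF)$ is the union of the $SS(\pH^i\cF)$. For $\Lambda=L$ it is also the union of the singular supports of the Jordan--H\"older constituents of the $\pH^i\cF$.
\item The Verdier dual $\DD\cF$ has the same singular support as $\cF$.
\item Every smooth map of varieties $g:Y\to X$ satisfies $SS(g^*\cF)=g^\circ SS(\cF)$.
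\item Every field extension $k'/k$ satisfies $SS(\cF_{k'})=SS(\cF)_{k'}$ in $T^*(X_{k'}/k')$.
\end{enumerate}
\end{theorem*}

\subsection{}\label{sec:method}
Suppose for simplicity that $\cF$ is a rational perverse sheaf, and let $\cG$ be the reduction modulo $\ell$ of a torsion-free perverse model. It is formal that $\cF$ is micro-supported on $SS(\cG)$. The issue is minimality. Beilinson proved that $SS^w(\cG)=SS(\cG)$, so it is enough to show that a \emph{function} which is locally acyclic for $\cF$ is locally acyclic for $\cG$. If it is not, consider a generic point of the support of the vanishing cycles of $\cG$. These are perverse up to shift, so their stalk there lies in a single degree. An $\ell$-adically complete complex whose reduction is nonzero and lies in a single degree survives the inversion of $\ell$. So the function is not locally acyclic for $\cF$ either.

The use of perversity here is Beilinson's idea. As reported in the introduction of \cite{Bar}, he observed that vanishing cycles preserve torsion-free perverse sheaves, and Barrett bases his proof of (v) on this. From that proof we also take the construction of torsion-free models, the passage to a generic point of the support, and the gluing of models by cones. Our treatment of integral coefficients is close to \cite[\S4.1]{Bar}.

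In \cite{Bar}, however, (v) is a consequence of the rest of the theorem: its proof invokes (iv), (vii), (viii) and (xi) for rational sheaves. Our contribution is to see that the comparison can be made \emph{first}, and that it then yields the existence of $SS(\cF)$ and all its properties. We also make the comparison on one stalk, so that no sheaf of $\ell$-adic vanishing cycles is needed.

Apart from generalities on constructible and perverse sheaves (\S\S\ref{sec:coefficients}--\ref{sec:perverse}), everything we quote concerns torsion sheaves. We use the constructibility and perversity of vanishing cycles (\S\ref{sec:vanishing}) and the torsion case of the theorem (\S\ref{sec:beilinson}), both of which are inputs to \cite{Bar} as well. We do not reprove the other results of \cite{Bar}, such as those on dualizability or on the ramification divisor of the Radon transform.

\section{Constructible sheaves}

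\subsection{}\label{sec:coefficients}
Let $W$ be a quasi-compact quasi-separated scheme. We use the following facts from \cite[Theorem 1.6]{HRS}.
\begin{itemize}[label={--}]
\item The category $D(W,\cO_E)$ is the limit of the categories of perfect-constructible complexes of \'etale $\cO_E/\ell^n$-modules.
\item The categories $D(W,\cO_L)$ and $D(W,L)$ are the filtered colimits, over $E\subset L$, of the $D(W,\cO_E)$ and of the $D(W,E)$.
\item The functor $D(W,\cO_L)[\ell^{-1}]\to D(W,L)$ is fully faithful.
\end{itemize}
When $W$ is a variety the last functor is an equivalence, so integral models exist (\cite[\S6.8]{BS}; see also \cite[Corollary 2.4]{HS}).

By the first fact, for $\cF\in D(W,\cO_E)$ the reduction $\cF/\ell$ is a torsion sheaf, it vanishes only if $\cF$ does, and
\begin{equation}\label{eq:complete}
\Gamma(W,\cF)=\lim\nolimits_n\Gamma(W,\cF/\ell^n),
\end{equation}
with \'etale cohomology on the right.

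By a \emph{scalar extension} $\Lambda\subset\Lambda'$ we mean one of the inclusions $\cO_E\subset\cO_L$, $E\subset L$, $\cO_L\subset L$ and $\cO_E\subset L$. All are flat, and the first two are faithfully flat. For $\cA,\cB\in D(W,\Lambda)$ one has
\begin{equation}\label{eq:hom}
\RHom(\cA,\cB)\otimes_\Lambda\Lambda'=\RHom(\cA\otimes_\Lambda\Lambda',\cB\otimes_\Lambda\Lambda').
\end{equation}
Indeed, this is clear when $\Lambda'$ is finite free over $\Lambda$, and the other two facts above give the remaining cases. Taking $\cA=\cB$ shows that faithfully flat scalar extension is conservative.

\subsection{}\label{sec:perverse}
On a variety $X$, sheaves and torsion sheaves carry the bounded middle perverse t-structure. We use these standard properties of it (see \cite[\S\S2.2, 4.0--4.3]{BBD}, and \cite[Theorems 1.1 and 1.10]{HS} for an arbitrary base field).
\begin{enumerate}[label=(P\arabic*)]
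\item It is defined by the same vanishing conditions on stalks and costalks for all coefficient rings. In particular, for $\cF\in D(X,\cO_E)$, the perverse amplitude of $\cF/\ell$ is the same whether it is viewed as an $\cO_E$-sheaf or as a torsion sheaf.
\item Scalar extension, pullback along an extension of the base field, and $g^*[d]$ for $g$ smooth of relative dimension $d$ are t-exact.
\item The category $\Perv(X,\cO_E)$ is noetherian. The objects of $\Perv(X,L)$ and of $\Perv(X,\ZZ/\ell)$ have finite length.
\item If $\cK$ is a perverse torsion sheaf and $z$ is a geometric generic point of a $d$-dimensional irreducible component of its support, then $\cK_z$ is nonzero and concentrated in degree $-d$.
\end{enumerate}

\subsection{}\label{sec:lattices}
A \emph{lattice} in $\cQ\in\Perv(X,L)$ is a torsion-free $\cP\in\Perv(X,\cO_E)$, for some $E\subset L$, such that $\cP\otimes_{\cO_E}L\simeq\cQ$.

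\begin{definition*}
Let $\cF\in D(X,L)$. Choose a finite filtration of each $\pH^i\cF$ by perverse subsheaves, for instance the trivial one or a Jordan--H\"older series. Let $(\cQ_\alpha)$ be the finite family of nonzero graded pieces of all these filtrations, and choose a lattice $\cP_\alpha$ in each $\cQ_\alpha$. We call
\[
\cG:=\bigoplus\nolimits_\alpha\cP_\alpha/\ell
\]
a \emph{perverse reduction} of $\cF$.
\end{definition*}

\begin{lemma*}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\cQ\in\Perv(X,L)$ has a lattice. Hence perverse reductions exist for every choice of filtrations. They are perverse torsion sheaves.
\item Let $g:Y\to X$ be smooth of relative dimension $d$, or let $g$ be the projection $X_{k'}\to X$ and $d=0$. If $\cG$ is a perverse reduction of $\cF$, then $g^*\cG[d]$ is a perverse reduction of $g^*\cF[d]$.
\end{enumerate}
\end{lemma*}

\begin{proof}
(i) By \S\ref{sec:coefficients}, $\cQ\simeq\cP'\otimes_{\cO_E}L$ for some $E$ and some $\cP'\in D(X,\cO_E)$. By (P2) we may replace $\cP'$ by $\pH^0\cP'$. By (P3) the kernels of $\ell^n$ on $\cP'$ stabilize. The stable kernel is killed by a power of $\ell$ and the quotient by it is torsion-free, so this quotient is a lattice. For any lattice $\cP$, the cone $\cP/\ell$ of the monomorphism $\ell$ is perverse, by (P1).

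(ii) The functor $g^*[d]$ is t-exact and commutes with scalar extension and reduction. So it carries filtrations to filtrations and lattices to lattices.
\end{proof}

\section{Universal local acyclicity}

\subsection{}\label{sec:milnor}
Fix a map of varieties $f:U\to S$ and a Milnor datum $m$ for it, and write $M$ for $M_m$.

\begin{lemma*}
Let $\cF\in D(U,\Lambda)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every scalar extension, $M(\cF\otimes_\Lambda\Lambda')=M(\cF)\otimes_\Lambda\Lambda'$.
\item Let $\Lambda=\cO_E$. Then $M(\cF/\ell)=M(\cF)/\ell$. If this complex is concentrated in degree $e$, then so is $M(\cF)$, and the module $H^eM(\cF)$ is torsion-free.
\end{enumerate}
\end{lemma*}

\begin{proof}
The two schemes in the definition of $M$ are affine, so \S\ref{sec:coefficients} applies to them. Part (i) is then \eqref{eq:hom} with $\cA=\Lambda$.

For (ii), put $N:=M(\cF)$. Exactness of $M$ gives $N/\ell^n=M(\cF/\ell^n)$, and \eqref{eq:complete} gives $N=\lim_nN/\ell^n$. Suppose $N/\ell$ is concentrated in degree $e$. The triangles
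\[
N/\ell\to N/\ell^{n+1}\to N/\ell^n
\]
show inductively that each $N/\ell^n$ is concentrated in degree $e$, and that the transition maps on $H^e$ are surjective. So there is no $\lim^1$, and $N$ is concentrated in degree $e$. The kernel of $\ell$ on $H^eN$ is then $H^{e-1}(N/\ell)=0$.
\end{proof}

\subsection{}\label{sec:formal}
If $M(\cF/\ell)=0$, then part (ii) of the lemma applies for every $e$, so $M(\cF)=0$. Letting $m$ vary, we obtain the following.

\begin{corollary*}
Fix a test pair on $X$, and let $\cF\in D(X,\Lambda)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\Lambda=\cO_E$, the pair is $\cF$-acyclic if and only if it is $\cF/\ell$-acyclic.
\item If the pair is $\cF$-acyclic, it is acyclic for every scalar extension of $\cF$. The converse holds for faithfully flat scalar extensions.
\item The sheaves for which the pair is acyclic are closed under shifts and cones.\qed
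\end{enumerate}
\end{corollary*}

\subsection{}\label{sec:vanishing}
We recall the theory of vanishing cycles for a torsion sheaf $\cG$ on $U$ and a function $f:U\to\A^1$. Let $s$ be a geometric point over a closed point of $\A^1$, and let $\eta$ be a geometric generic point of the strict localization of $\A^1$ at $s$. The complex of vanishing cycles $\phi_s(\cG)$ lives on the fiber $U_s$. Its stalk at $z$ is $M_m(\cG)$ for the Milnor datum $m$ given by $S'=\A^1$, $x=z$ and $t=\eta$.
\begin{enumerate}[label=(V\arabic*)]
\item The complex $\phi_s(\cG)$ is bounded and constructible, and $f$ is locally acyclic relative to $\cG$ if and only if $\phi_s(\cG)=0$ for all $s$ (Deligne \cite[2.12 and Th\'eor\`eme 3.2]{Del}).
\item If $\cG$ is perverse, then so is $\phi_s(\cG)[-1]$ (Gabber \cite[Corollaire 4.6]{Ill}).
\end{enumerate}

\subsection{}\label{sec:key}
The next result is the main step of the proof.

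\begin{proposition*}
Let $U$ be a variety, $\cF\in D(U,L)$, and $\cG$ a perverse reduction of $\cF$. If a function $f:U\to\A^1$ is locally acyclic relative to $\cF$, then it is locally acyclic relative to $\cG$.
\end{proposition*}

\begin{proof}
Write $\cG=\bigoplus_\alpha\cP_\alpha/\ell$ as in \S\ref{sec:lattices}, and suppose that $f$ is not locally acyclic relative to $\cG$. By (V1), $\phi_s(\cG)\neq0$ for some $s$. Let $z$ be a geometric generic point of an irreducible component of its support, and let $M=M_m$ be the functor attached to $z$ and $\eta$. We show that $M(\cF)\neq0$.

By (V2) and (P4), the complex
\[
\phi_s(\cG)_z=\bigoplus\nolimits_\alpha M(\cP_\alpha/\ell)
\]
is nonzero and concentrated in a single degree $e$. By Lemma~\ref{sec:milnor}(ii), each $M(\cP_\alpha)$ is a torsion-free module placed in degree $e$, and at least one of them is nonzero. By Lemma~\ref{sec:milnor}(i), each $M(\cQ_\alpha)=M(\cP_\alpha)\otimes L$ is therefore concentrated in degree $e$, and at least one of them is nonzero.

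Since all these complexes lie in the same degree, no cancellation can occur. Precisely, induction along the filtration of $\pH^i\cF$ shows that $M(\pH^i\cF)$ is concentrated in degree $e$, and that $H^eM(\pH^i\cF)$ is a successive extension of the corresponding spaces $H^eM(\cQ_\alpha)$. So it is nonzero for some $i$. The spectral sequence
\[
H^aM(\pH^i\cF)\Longrightarrow H^{a+i}M(\cF)
\]
of the finite perverse filtration of $\cF$ has nonzero terms only for $a=e$. Hence $H^{e+i}M(\cF)=H^eM(\pH^i\cF)$, which is nonzero for some $i$.
\end{proof}

\section{Singular support}

From now on $X$ is a smooth variety.

\subsection{}\label{sec:beilinson}
We state what we need from the torsion case. Every torsion sheaf $\cG$ on $X$ has a singular support, with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item Every $SS(\cG)$-transversal test pair is $\cG$-acyclic in the universal sense of \S\ref{sec:def_ss} \cite[Theorem 1.3(i) and Lemma 2.1(ii)]{Bei}.
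\item If $f$ is locally acyclic relative to $h^*\cG$ for every weak $C$-transversal test pair $(h,f)$, then $SS(\cG)\subset C$ \cite[Theorem 1.5]{Bei}.
\item If $X$ is connected and $\cG\neq0$, then $SS(\cG)$ is nonempty and of pure dimension $\dim X$ \cite[Theorem 1.3(ii) and Lemma 2.1(i)]{Bei}.
\item The set $SS(\cG)$ is the union of the singular supports of the Jordan--H\"older constituents of the $\pH^i\cG$ \cite[Theorem 1.4(ii)]{Bei}. In particular, $SS$ takes finite direct sums to unions.
\item One has $SS(g^*\cG)=g^\circ SS(\cG)$ for $g$ smooth, and $SS(\cG_{k'})=SS(\cG)_{k'}$ for every field extension $k'/k$ \cite[Theorem 1.4(i),(iii)]{Bei}.
\item One has $SS(\DD\cG)=SS(\cG)$ \cite[Corollary 4.9]{Saito}.
\end{enumerate}

\subsection{}\label{sec:squeeze}
Property (B2) reduces the existence of a singular support to a question about functions.

\begin{lemma*}
Let $\cF\in D(X,\Lambda)$ and let $\cG$ be a torsion sheaf on $X$. Assume that
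\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cF$ is micro-supported on $SS(\cG)$, and
\item for every $\cF$-acyclic weak test pair $(h,f)$, the function $f$ is locally acyclic relative to $h^*\cG$.
\end{enumerate}
Then $SS(\cF)$ and $SS^w(\cF)$ exist and are equal to $SS(\cG)$.
\end{lemma*}

\begin{proof}
If $\cF$ is weakly micro-supported on $C$, then $SS(\cG)\subset C$ by (b) and (B2). This applies in particular when $\cF$ is micro-supported on $C$. By (a), the set $SS(\cG)$ itself has both properties, so it is the least set with either one.
\end{proof}

\subsection{}\label{sec:integral}
We prove Theorem~\ref{sec:main} for integral coefficients. If $\Lambda=\cO_E$, then $\cG=\cF/\ell$ satisfies (a) and (b), by Corollary~\ref{sec:formal}(i) and (B1). If $\Lambda=\cO_L$, then $\cF\simeq\cF'\otimes_{\cO_E}\cO_L$ for some $\cF'$, and any such $\cF'$ has the same acyclic test pairs as $\cF$, by Corollary~\ref{sec:formal}(ii). This proves (i), (ii), (iii) and (vii).

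Scalar extension commutes with pullback, duality and perverse cohomology, so for the other parts we may take $\Lambda=\cO_E$. Part (vi) follows from (B3), because $\cF\neq0$ implies $\cF/\ell\neq0$. Parts (ix), (x) and (xi) follow from (B6) and (B5), because reduction commutes with duality\footnote{It does not matter whether the dual of $\cF/\ell$ is taken over $\cO_E/\ell$ or over $\ZZ/\ell$, since $\Hom_{\ZZ_\ell}(\cO_E,\ZZ_\ell)$ is free of rank one over $\cO_E$.} and with pullback.

For (viii), fix $n$ and put $\cA={}^p\tau^{\leq n}\cF$ and $\cB={}^p\tau^{>n}\cF$. By (P1), $\cA/\ell$ lies in perverse degrees $\leq n$ and $\cB/\ell$ in perverse degrees $\geq n$. So each connecting map $\pH^i(\cB/\ell)\to\pH^{i+1}(\cA/\ell)$ has zero source or zero target, and the sequences
\[
0\to\pH^i(\cA/\ell)\to\pH^i(\cF/\ell)\to\pH^i(\cB/\ell)\to0
\]
are exact. Now (B4) and (ii) give $SS(\cF)=SS(\cA)\cup SS(\cB)$, and (viii) follows by induction on the perverse amplitude.

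\subsection{}\label{sec:rational}
With rational coefficients, the role of $\cF/\ell$ is played by any perverse reduction.

\begin{proposition*}
Let $\cF\in D(X,L)$ and let $\cG=\bigoplus_\alpha\cP_\alpha/\ell$ be a perverse reduction of $\cF$. Then $SS(\cF)$ and $SS^w(\cF)$ exist, and
\[
SS(\cF)=SS^w(\cF)=SS(\cG)=\bigcup\nolimits_\alpha SS(\cP_\alpha/\ell).
\]
Moreover, $\cF$ has an integral model that is micro-supported on this set.
\end{proposition*}

\begin{proof}
Put $C:=SS(\cG)$. It is the union of the $SS(\cP_\alpha/\ell)$ by (B4). Call an object of $D(X,L)$ \emph{good} if it has an integral model micro-supported on $C$. By \S\ref{sec:integral}, the model $\cP_\alpha\otimes\cO_L$ shows that $\cQ_\alpha$ is good.

Shifts of good objects are good, and so are cones. Indeed, let $u:\cA\to\cB$ be a map of good objects, with models $\cA_0$ and $\cB_0$ micro-supported on $C$. By \eqref{eq:hom}, some $\ell^nu$ comes from a map $u_0:\cA_0\to\cB_0$. Then $\Cone(u_0)$ is a model of $\Cone(\ell^nu)\simeq\Cone(u)$, and it is micro-supported on $C$ by Corollary~\ref{sec:formal}(iii).

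Since $\cF$ is built from the $\cQ_\alpha$ by finitely many shifts and cones, it is good. This is the last assertion. By Corollary~\ref{sec:formal}(ii), it also gives condition (a) of Lemma~\ref{sec:squeeze}.

For condition (b), let $(h,f)$ be an $\cF$-acyclic weak test pair. As $h$ is \'etale, $h^*\cG$ is a perverse reduction of $h^*\cF$ by Lemma~\ref{sec:lattices}(ii). So $f$ is locally acyclic relative to $h^*\cG$ by Proposition~\ref{sec:key}. Lemma~\ref{sec:squeeze} now applies.
\end{proof}

\subsection{}
It remains to read off Theorem~\ref{sec:main} for $\cF\in D(X,L)$. Perverse reductions exist by Lemma~\ref{sec:lattices}(i), so Proposition~\ref{sec:rational} gives (i) and (vii).

\smallskip
(iv) By Corollary~\ref{sec:formal}(ii), $\cF$ is micro-supported on $SS(\cF_0)$.

\smallskip
(v) Proposition~\ref{sec:rational} provides a model with $SS(\cF_0)\subset SS(\cF)$, and (iv) is the opposite inclusion. Now let $\cF_0$ be any torsion-free perverse model, and write it as $\cP\otimes_{\cO_E}\cO_L$. This scalar extension is t-exact and conservative, so $\cP$ is perverse and torsion-free. Thus $\cP/\ell$ is a perverse reduction of $\cF$, for the trivial filtration. Proposition~\ref{sec:rational} and \S\ref{sec:integral} give $SS(\cF)=SS(\cP/\ell)=SS(\cF_0)$.

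\smallskip
(vi) Apply the integral case to a model as in (v), which is nonzero since $\cF$ is.

\smallskip
(viii) Form a perverse reduction using Jordan--H\"older series, so that the $\cQ_\alpha$ are the constituents. Proposition~\ref{sec:rational} applied to $\cQ_\alpha$ gives $SS(\cQ_\alpha)=SS(\cP_\alpha/\ell)$. Applied to $\pH^i\cF$ and to $\cF$, it then shows that each of their singular supports is the union of the corresponding $SS(\cQ_\alpha)$.

\smallskip
(ix) Choose $\cF_0$ as in (v). Then $\DD\cF_0$ is a model of $\DD\cF$, so (iv) and the integral case give
\[
SS(\DD\cF)\subset SS(\DD\cF_0)=SS(\cF_0)=SS(\cF).
\]
The opposite inclusion follows by biduality.

\smallskip
(x) and (xi) Let $g$ be the smooth map, whose relative dimension $d$ is a locally constant function, or the projection $X_{k'}\to X$, with $d=0$. Let $\cG$ be a perverse reduction of $\cF$. Shifts do not affect singular supports, so Lemma~\ref{sec:lattices}(ii) and Proposition~\ref{sec:rational} give $SS(g^*\cF)=SS(g^*\cG)$. Since $SS(\cF)=SS(\cG)$, both statements follow from (B5).

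\smallskip
All parts of Theorem~\ref{sec:main} are now proved.\qed

\end{document}
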